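# A SHORT PROOF OF FAST PHYLOGENY RECONSTRUCTION FROM LOGARITHMIC SEQUENCES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The main theorem of Mihaescu, Hill and Rao [10] states that, under the CFN model, a tree on $n$ leaves with edges bounded away from zero and from the Ising phase transition can be recovered from $N=O(\log n)$ sites in time $O(Nn^2+n^3)$, by an algorithm that returns a reliable sub-forest when the edge lengths are arbitrary. We give a short proof of this theorem. The algorithm repeatedly merges the two clusters holding the most correlated pair of sequences and stores the normalized sum of that pair. The analysis uses no earlier result on ancestral reconstruction, only two standard concentration inequalities. The running time improves to $O(Nn^2)$ and the sequence length requirement becomes explicit.

## 1. Introduction

A phylogeny is a binary tree whose leaves are present-day species and whose internal nodes are their ancestors. The reconstruction problem asks for this tree, given aligned sequences of length $N$ at its $n$ leaves. Correlation decays exponentially along the tree, so sequences of length $O(\log n)$ reveal only short distances. To resolve the deep parts of the tree, one estimates sequences at internal nodes and measures distances between those.

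Mossel [11] carried out this plan for balanced trees with edges shorter than $\lambda_0=\log(2)/4$, using recursive majority. Daskalakis, Mossel and Roch [5] extended it to all topologies by joining apparent siblings and undoing the joins that later collide. Their full paper assumes that edge lengths are multiples of a fixed constant. So do the distance method of Roch [13] and the subquadratic algorithm of Brown and Truszkowski [4]. Mossel, Roch and Sly [12] avoid this assumption on balanced trees with recursive linear estimators, at the price of fresh sites for each level and $O(\log^2 n)$ sites in all.

The algorithm TREE-MERGE of Mihaescu, Hill and Rao [10] grows a forest of disjoint subtrees and assumes no discretization. Its analysis rests on Mossel's majority theorem and on a triangle inequality for learned characters, proved by percolation. It must also control the long edges of each component throughout the run, and test each merge against every third component.

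We prove all three main theorems of [10] without these ingredients. There are three observations.

- **One sum serves a whole path.** If two sequences lie on opposite sides of a path, the product of their correlations with a node of the path does not depend on the node. By the AM-GM inequality, their sum is a good estimate at every node of the path.
- **Greed keeps the forest disjoint.** If taxa are inserted one at a time and the most correlated pair is merged first, a new path never meets a third component.
- **The two sides of an edge run independently until a merge crosses it.** This allows the same sites to be used throughout.

The last observation also settles a delicate point. The union bound in [10, Section 4] is taken over the distances that the algorithm evaluates, but these are selected using the same data. Ours is taken over a family of events fixed in advance.

The plan of joining subtrees in the middle of their edges, the conditions imposed on the output, and the contraction argument in the proof of Theorem 4.2 are from [10]. The four point method is classical (see [6]), and its use on learned sequences is from [11, 5]. Linear estimation of ancestral states is also classical (see [7]); the closest precursor of our estimator is that of [12]. Our merging rule is a variant of single linkage clustering. Merging by inner products is studied for a different model in [8].

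## 2. Background on phylogeny reconstruction

Let $T$ be a tree with leaf set $X$, $|X|=n\ge3$, whose internal nodes have degree three. Edge lengths $L(e)\ge0$ define a path distance $D$, and we put $\theta(u,v)=e^{-2D(u,v)}$. The CFN model assigns a vector $\chi(v)\in\{\pm1\}^N$ to each node. The vector at a root is uniform, and each site changes sign along each edge $uv$ independently with probability $(1-\theta(u,v))/2$. Only the vectors at the taxa $X$ are observed.

Vectors are multiplied coordinatewise. Thus the *mutation vectors* $\chi(u)\chi(v)$ of the edges $uv$ are independent. For any nodes $y,z$, the vector $\chi(y)\chi(z)$ is the product of the mutation vectors between them, and its entries are i.i.d. with mean $\theta(y,z)$.

Write $\overline U$ for the average of the entries of $U\in\mathbb R^N$, and set

$$\langle U,V\rangle=\overline{UV},\qquad \|U\|^2=\langle U,U\rangle,\qquad r(U,V)=|\langle U,V\rangle|,\qquad \hat D(U,V)=-\tfrac12\log r(U,V).$$

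Inside these expressions a node $v$ stands for $\chi(v)$. All of them are empirical quantities.

A *clade* is a component of $T$ minus an edge. A *branch* at a node $p$ is a component of $T-p$. The *hull* $[K]$ of $K\subseteq X$ is the smallest subtree containing $K$. Suppressing its nodes of degree two gives the tree $T|K$, whose edges are paths of $T$. Subtrees are *disjoint* if they share no node. The *bridge* between two disjoint subtrees is the shortest path joining them, endpoints included.

We use two published inequalities.

**Theorem 2.1** (Hoeffding [9]). *If $R_1,\dots,R_N$ are independent $\pm1$ variables and $q_1,\dots,q_N$ are real, then for $t>0$,*
$$\mathbb P\Big[\Big|\sum_i q_i(R_i-\mathbb ER_i)\Big|\ge t\Big]\le2\exp\Big(-\frac{t^2}{2\sum_i q_i^2}\Big).$$

**Theorem 2.2** (Bernstein's inequality for permutations, [2, Theorem 4.3]; see also [1]). *Let $(a_{ij})$ be an $N\times N$ array with entries in $[-m,m]$, let $\pi$ be a uniform permutation, and let $Z=\sum_i a_{i\pi(i)}$. With $\kappa=\frac52\log3-\frac23<2.08$ and $t>0$,*
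$$\mathbb P[|Z-\mathbb EZ|\ge t]\le4\exp\Big(-\frac{t^2}{16\,(\kappa N^{-1}\sum_{i,j}a_{ij}^2+mt/3)}\Big).$$

## 3. Learning ancestral sequences by averaging

Fix $0<\epsilon\le1/50$ and define

$$c=4\epsilon,\qquad \rho=\sqrt{2c}\,e^{-4\epsilon},\qquad \delta=48\epsilon^4,\qquad H=\epsilon^{-3/2}.$$

Here $c$ is the correlation required for a merge, $\rho$ is the guaranteed quality of a learned sequence, $\delta$ is the sampling error, and $H$ is a truncation level.

A *sequence* is a vector $U\in[-H,H]^N$ with $\|U\|\le1$. Each $\chi(v)$ is a sequence, and $r(U,V)\le1$ for any two sequences. We say that $U$ *covers* the node $v$ if $r(U,v)\ge\rho$.

**Definition 3.1.** *For sequences $U,V$, let $s$ be the sign of $\langle U,V\rangle$ and put*
$$Y=\frac{U+sV}{\sqrt{2+2r(U,V)}}.$$
*Then $\mathrm{Avg}(U,V)$ is obtained by replacing each entry of $Y$ with the nearest point of $[-H,H]$.*

Since $\|Y\|\le1$, the result is again a sequence. The following lemma is all that we need about ancestral reconstruction.

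**Lemma 3.2.** *If $r(U,V)\ge c$, then $\mathrm{Avg}(U,V)$ covers every node $z$ with $|\langle U,V\rangle-\langle U,z\rangle\langle z,V\rangle|\le\delta$.*

**Proof of Lemma 3.2:** Let $r=r(U,V)$. The numbers $\langle U,z\rangle$ and $\langle sV,z\rangle$ have product at least $r-\delta>0$, so their sum has absolute value at least $2\sqrt{r-\delta}$. Hence

$$r(Y,z)\ge\sqrt{\frac{2(r-\delta)}{1+r}}\ge\sqrt{\frac{2(c-\delta)}{1+c}}=\sqrt{2c}\,\sqrt{\frac{1-12\epsilon^3}{1+4\epsilon}}\ge\sqrt{2c}\,e^{-3\epsilon}\ge\rho+\epsilon\rho.$$

Truncation moves $Y_i$ by at most $Y_i^2/H$. It therefore changes $\langle Y,z\rangle$ by at most $1/H=\epsilon^{3/2}\le\epsilon\rho$. □

## 4. General outline of the algorithm

Let $0<\xi<1$ be the allowed probability of error. We assume throughout that

$$N\ge\epsilon^{-8}\log(n/\xi).\tag{1}$$

Thus $\epsilon$ can be chosen from $N$, $n$ and $\xi$, with no knowledge of the edge lengths. Appendix A shows that the sequence length hypothesis of [10] implies (1).

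The algorithm has two stages. The first, CLUSTER$(X)$, merges sets of taxa and computes no topology. For the analysis we define it on every subset $X'\subseteq X$. Fix an ordering of $X$ in advance.

---

**Algorithm CLUSTER$(X')$**

Each cluster is a set of taxa and owns some sequences. A pair of sequences $U,V$ is *eligible* if they are owned by different clusters and $r(U,V)\ge c$.

**For** each $x\in X'$, in order:

1. Create the cluster $\{x\}$, owning the sequence $\chi(x)$.
2. **While** there is an eligible pair:
   - Take the eligible pair $U,V$ with the largest $r(U,V)$, where $U$ is the older sequence. Break ties lexicographically by order of creation.
   - Merge their clusters. The union owns the sequences of both, and the new sequence $\mathrm{Avg}(U,V)$.

---

The second stage, LINK, is given in Section 6. It replays the merges, finds the endpoints of each new path by the four point method, and outputs a forest $F$ whose leaf sets partition $X$. We call $F$ *topologically correct* if each component equals $T|K$, where $K$ is its leaf set. As in [10], we require three further properties, with lengths measured in $T$.

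**I1:** Every edge of $F$ has length at least $2\epsilon$.

**I2:** Every edge of $F$ has length at most $2\lambda_0-4\epsilon$, and each component has at most one edge longer than $\lambda_0-\epsilon$.

**I3:** Distinct components of $F$ share no edge of $T$.

The main results correspond to Theorems 4.4–4.6 of [10]. They are proved in Section 7.

**Theorem 4.1.** *For arbitrary edge lengths, with probability at least $1-\xi$ the output $F$ is topologically correct and satisfies **I1**, **I2** and **I3**.*

**Theorem 4.2.** *If $6\epsilon\le L(e)\le\lambda_0-3\epsilon$ for every edge $e$, then $F=T$ with probability at least $1-\xi$.*

**Theorem 4.3.** *The algorithm always terminates in $O(Nn^2)$ arithmetic operations, with an absolute constant.*

The restriction $\epsilon\le1/50$ loses nothing. For larger $\epsilon$ the interval in Theorem 4.2 is empty, and the forest of isolated taxa satisfies Theorem 4.1.

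## 5. An independence toolkit

For a clade $C$, let $\mathcal S(C)$ be the list of all sequences created by CLUSTER$(X\cap C)$, including those of the taxa. These runs occur only in the analysis.

**Condition 5.1** ($\star$). *Let $C,C'$ be disjoint clades, and let $y,z$ be nodes, possibly equal, lying in this order on the bridge from $C$ to $C'$. For every such choice, and all $U\in\mathcal S(C)$ and $V\in\mathcal S(C')$,*

$$\big|\langle U,V\rangle-\langle U,y\rangle\,\theta(y,z)\,\langle z,V\rangle\big|\le\delta.\tag{2}$$

Taking absolute values, (2) gives $|r(U,V)-r(U,y)\theta(y,z)r(z,V)|\le\delta$.

**Lemma 5.2.** *Condition $(\star)$ holds with probability at least $1-\xi$.*

**Proof of Lemma 5.2:** Fix $C,C',y,z$ and indices $k,l<2n$. Let $U$ be the $k$th member of $\mathcal S(C)$ and $V$ the $l$th member of $\mathcal S(C')$, using the zero vector if a list is too short. Put

$$P=U\chi(y),\qquad R=\chi(y)\chi(z),\qquad Q=\chi(z)V.$$

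Then (2) reads $|\overline{PRQ}-\overline P\,\theta(y,z)\,\overline Q|\le\delta$.

CLUSTER has two symmetries: multiplying all inputs by one vector of signs, and applying one permutation of the sites to all inputs. Each preserves inner products and commutes with Avg. So each leaves all decisions unchanged and transforms every created sequence in the same way as the inputs.

By the first symmetry, $P$ is the $k$th sequence created from the inputs $\chi(x)\chi(y)$, $x\in X\cap C$. It is therefore a function of the mutation vectors in $C$ and between $C$ and $y$. Likewise $Q$ is a function of those in $C'$ and between $z$ and $C'$, and $R$ is a function of those between $y$ and $z$. Hence $P,R,Q$ are independent. By the second symmetry, the law of $P$ is invariant under permutations of the sites.

We may thus apply an independent uniform permutation to $P$ without changing the joint law of $P,R,Q$ or the value of $\overline P$. Condition on everything but this permutation. Apply Theorem 2.2 with $a_{ij}=R_iQ_iP_j$, $m=H^2$ and $t=N\delta/2$. Since $N^{-1}\sum a_{ij}^2\le N$,

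$$\mathbb P\big[|\overline{PRQ}-\overline P\;\overline{RQ}|\ge\delta/2\big]\le4\exp\Big(-\frac{576\,\epsilon^8N}{16(2.08+8\epsilon)}\Big)\le4e^{-16\epsilon^8N}.$$

Theorem 2.1, applied conditionally on $Q$, gives

$$\mathbb P\big[|\overline{RQ}-\theta(y,z)\overline Q|\ge\delta/2\big]\le2e^{-288\epsilon^8N}.$$

As $|\overline P|\le1$, inequality (2) fails with probability at most $6e^{-16\epsilon^8N}\le6(\xi/n)^{16}$. There are fewer than $4n$ clades and $2n$ nodes, so there are at most $256n^6$ choices of $C,C',y,z,k,l$. Finally, $1536\,n^6(\xi/n)^{16}<\xi$ for $n\ge3$. □

The rest of the argument is deterministic. The next lemma connects the actual run to the lists $\mathcal S(C)$.

**Lemma 5.3.** *Suppose that at some moment of CLUSTER$(X)$ the current clusters have pairwise disjoint hulls. Let $K,K'$ be two of them. Let $C$ be the clade containing $K$ that is cut off by the first edge of the bridge from $[K]$ to $[K']$. Then every sequence owned by $K$ belongs to $\mathcal S(C)$.*

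*Consequently, under $(\star)$, inequality (2) holds along this bridge for all $U$ owned by $K$ and $V$ owned by $K'$.*

**Proof of Lemma 5.3:** The edge in question is not in $[K]$. It is in no other hull, because it has an endpoint in $[K]$. So no cluster formed so far has taxa both inside and outside $C$.

We claim by induction that the steps performed inside $C$ form an initial part of CLUSTER$(X\cap C)$. Steps outside $C$ do not change the clusters inside. A taxon of $C$ is inserted only when there is no eligible pair at all, hence none inside $C$. A merge inside $C$ uses the best eligible pair overall, hence the best one inside $C$. In both cases the step is the next step of CLUSTER$(X\cap C)$.

For the last statement, apply this at both ends of the bridge. □

**Lemma 5.4.** *Under $(\star)$, the following hold throughout CLUSTER$(X)$.*

*(a) The current clusters have pairwise disjoint hulls.*

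*(b) Every node in the hull of a cluster is covered by a sequence of that cluster.*

**Proof of Lemma 5.4:** Inserting a taxon preserves both statements. Suppose they hold just before $K$ and $K'$ are merged through their sequences $U$ and $V$, and let $r=r(U,V)$. The new hull consists of $[K]$, $[K']$ and their bridge. By Lemma 5.3 with $y=z$ and Lemma 3.2, the new sequence covers every node of the bridge. This proves (b).

For (a), recall that no pair was eligible just before the latest insertion. Since then, only the cluster of the latest taxon has grown, so every eligible pair involves that cluster. By symmetry we may assume it is $K$.

Suppose that the bridge from $[K]$ to $[K']$ meets a third hull $[K'']$, first at $y$ and last at $z$. Let $W_y,W_z$ be sequences of $K''$ covering $y,z$. Then $r(U,W_y)\le r$ by the greedy choice, and $r(W_z,V)<c$ because this pair does not involve $K$. The node $y$ ends the bridge from $[K]$ to $[K'']$, and $z$ starts the bridge from $[K'']$ to $[K']$. Three applications of Lemma 5.3 give

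$$\rho\,r(U,y)\le r+\delta,\qquad \rho\,r(z,V)\le c+\delta,\qquad r-\delta\le r(U,y)\,r(z,V).$$

Since $r\ge c\ge100\delta$, we obtain the contradiction

$$0.98\le\frac{r-\delta}{r+\delta}\le\frac{c+\delta}{\rho^2}\le\frac{1.01\,e^{8\epsilon}}2<0.6.\qquad\square$$

## 6. Implementation of the second stage

The four point estimate for the middle edge of a quartet is

$$\mathrm{ME}(A_1,A_2\,|\,B_1,B_2)=\tfrac12\Big[\min_{\{i,j\}=\{1,2\}}\big(\hat D(A_1,B_i)+\hat D(A_2,B_j)\big)-\hat D(A_1,A_2)-\hat D(B_1,B_2)\Big].$$

We use this formula when all six pairs have $r\ge60\epsilon^3$, and set $\mathrm{ME}=-\infty$ otherwise.

LINK builds trees in which each directed edge $(a,b)$ carries a sequence $S(a,b)$ as its label. The label represents what is seen from $a$ in the direction of $b$. Let $A(a,b)$ be the pair of labels on the other two edges leaving $a$, or the pair $\chi(a),\chi(a)$ if $a$ is a leaf. The *estimated length* of the edge $ab$ is

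$$\hat L(ab)=\mathrm{ME}\big(A(a,b)\,|\,A(b,a)\big).$$

The edge $ab$ *accepts* a sequence $W$ if

$$\mathrm{ME}\big(A(a,b)\,|\,S(a,b),W\big)>\epsilon\quad\text{and}\quad\mathrm{ME}\big(A(b,a)\,|\,S(b,a),W\big)>\epsilon.$$

---

**Algorithm LINK**

A cluster is *resolved* if it has been given a tree. Each singleton is given the one-node tree.

1. **For** each merge of CLUSTER$(X)$ in order, say of $K,K'$ through their sequences $U,V$, build a tree for $K\cup K'$ from copies of the trees of $K$ and $K'$:
   - Subdivide an edge of the tree of $K$ that accepts $V$ by a new node $x$. Both halves keep the old label in each direction. If $K$ is a singleton, let $x$ be its taxon instead.
   - Obtain $x'$ from $K'$ and $U$ in the same way.
   - Add the edge $xx'$, with $S(x,x')=V$ and $S(x',x)=U$.

   If $K$ or $K'$ is unresolved, or a required edge does not exist, leave $K\cup K'$ unresolved.

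2. Call a resolved cluster *reliable* if all its edges satisfy $3\epsilon\le\hat L\le2\lambda_0-5\epsilon$, and at most one has $\hat L>\lambda_0-2\epsilon$. **Return** the trees of the reliable clusters that are maximal under inclusion.

---

Say that a sequence $U$ *comes from* a branch at $p$ if $U\in\mathcal S(C)$ for some clade $C$ contained in that branch. If also $r(U,p)\ge c-\delta$, say that $U$ *reaches* $p$ from that branch.

**Lemma 6.1.** *Assume $(\star)$.*

*(a) Let $p\ne q$ be nodes with $\theta(p,q)\ge c-\delta$. Suppose that $A_1,A_2$ reach $p$ from the two branches not containing $q$, or that $p$ is a leaf and $A_1=A_2=\chi(p)$. Suppose the same of $B_1,B_2$, with $p$ and $q$ exchanged. Then*
$$|\mathrm{ME}(A_1,A_2\,|\,B_1,B_2)-D(p,q)|<\epsilon.$$

*(b) Suppose that $A_1,A_2,B$ come from the three branches at $p$, and $W$ comes from the branch of $A_1$ or that of $A_2$. Then $\mathrm{ME}(A_1,A_2\,|\,B,W)<\epsilon$.*

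**Proof of Lemma 6.1:** If (2) holds and $r(U,V)\ge60\epsilon^3$, then the ratio of $r(U,y)\theta(y,z)r(z,V)$ to $r(U,V)$ is within $0.8\epsilon$ of $1$. Taking logarithms,

$$|\hat D(U,V)-\hat D(U,y)-D(y,z)-\hat D(z,V)|<\epsilon/2.\tag{3}$$

(a) Inequality (2) holds for $A_i,B_j$ with $(y,z)=(p,q)$. It holds for $A_1,A_2$ with $y=z=p$, trivially so if $p$ is a leaf, and likewise for $B_1,B_2$ at $q$. All six pairs therefore have $r\ge(c-\delta)^3-\delta>60\epsilon^3$. Substitute (3) into the definition of ME. The terms $\hat D(A_i,p)$ and $\hat D(q,B_j)$ cancel, leaving $D(p,q)$ with error less than $\epsilon$.

(b) We may assume that ME is finite and that $W$ comes from the branch of $A_1$. Each of the pairs $(A_1,B)$, $(A_2,W)$, $(A_1,A_2)$, $(B,W)$ comes from two different branches. So (3) with $y=z=p$ gives
$$\hat D(A_1,B)+\hat D(A_2,W)-\hat D(A_1,A_2)-\hat D(B,W)<2\epsilon.\qquad\square$$

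**Lemma 6.2.** *Assume $(\star)$. The tree of each resolved cluster $K$ is $T|K$, and its edges satisfy $|\hat L(ab)-D(a,b)|<\epsilon$. If all edges of $T$ have length at least $2\epsilon$, then every cluster is resolved.*

**Proof of Lemma 6.2:** Consider any merge of $K,K'$ through $U,V$, with bridge from $x\in[K]$ to $x'\in[K']$. By Lemmas 5.3 and 5.4,
$$r(U,y)\,\theta(y,z)\,r(z,V)\ge c-\delta$$
along the bridge. No factor exceeds $1$, so each is at least $c-\delta$. In particular $\theta(x,x')\ge c-\delta$. Together with Lemma 5.3, this shows that $V$ reaches each node $z\ne x'$ of the bridge from the branch containing $x'$. The symmetric statement holds for $U$.

We prove by induction that each tree built is correct, and that each of its directed edges $(a,b)$ satisfies:

> (†) $\theta(a,b)\ge c-\delta$, and $S(a,b)$ reaches each node $z\ne b$ of the path from $a$ to $b$ from the branch containing $b$.

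We have just checked (†) for a new bridge, and it is inherited under subdivision. It implies the bound on $\hat L$ by Lemma 6.1(a). So it remains to show that LINK subdivides the right edges.

Let $K$ be resolved, with $|K|\ge2$. The endpoint $x$ of the bridge has an edge outside $[K]$, so it lies in the interior of an edge of $T|K$. The sequence $V$ reaches $x$ from the branch disjoint from $[K]$. Let $ab$ be an edge of $T|K$.

**Case 1:** $x$ is not on $ab$. Then one endpoint, say $a$, separates $x$ from the other. So $V$ comes from a branch at $a$ not containing $b$. By (†) and Lemma 6.1(b), $ab$ does not accept $V$.

**Case 2:** $x$ is on $ab$. Then $S(a,b)$ and $V$ reach $x$ from the two branches not containing $a$. By (†) and Lemma 6.1(a),
$$\mathrm{ME}\big(A(a,b)\,|\,S(a,b),V\big)>D(a,x)-\epsilon,$$
and similarly at $b$. So $ab$ accepts $V$ if all edges of $T$ have length at least $2\epsilon$.

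Thus only the correct edge can be chosen, and under the lower bound on lengths it is chosen. The same holds for $K'$, which completes the induction. □

## 7. Correctness, stopping criteria and running time analysis

By Lemma 5.2, it suffices to prove the conclusions of the first two theorems under $(\star)$.

**Proof of Theorem 4.1:** Any two clusters formed during the run are nested or disjoint, and singletons are reliable. So the maximal reliable clusters partition $X$. Lemma 6.2 gives topological correctness, and with step 2 of LINK it gives **I1** and **I2**.

For **I3**, take two output clusters. When the later one was formed, the earlier one was contained in a different current cluster. Their hulls are disjoint by Lemma 5.4(a). □

**Proof of Theorem 4.2:** Suppose that CLUSTER$(X)$ stops with more than one cluster. Contract each hull to a marked node, and root the resulting tree at a marked node. Unmarked nodes have degree three. If there are any, a deepest one has two marked children. If there are none, two marked nodes are adjacent. In either case two hulls are joined by a bridge of at most two edges.

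The endpoints $x,x'$ of this bridge satisfy $\theta(x,x')\ge e^{-4(\lambda_0-3\epsilon)}=e^{12\epsilon}/2$. By Lemma 5.4(b), the two clusters own sequences $U,V$ covering $x,x'$. Lemma 5.3 gives

$$r(U,V)\ge\rho^2e^{12\epsilon}/2-\delta=ce^{4\epsilon}-\delta>c.$$

This pair is eligible, a contradiction.

Hence $X$ is a cluster. By Lemma 6.2 it is resolved, its tree is $T$, and all estimated lengths lie between $5\epsilon$ and $\lambda_0-2\epsilon$. So $X$ is reliable and $F=T$. □

**Proof of Theorem 4.3:** There are at most $n-1$ merges and $2n-1$ sequences. Computing the sequences and all their inner products takes $O(Nn^2)$ operations.

Insert each pair into a priority queue when its younger member is created, and discard it if it is not eligible when it reaches the top. This costs $O(n^2\log n)$, and $\log n\le N$ by (1).

For each merge, updating ownership, building the tree and testing reliability take $O(n)$ operations, since each value of ME uses only six stored inner products. □

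## 8. Final remarks

The phase transition enters in exactly one place. Averaging turns a correlation $c$ between two sequences into a correlation of about $\sqrt{2c}$ with every node between them. Two such estimates, separated by two edges of correlation $\theta$ each, have correlation about $2\theta^2c$. The process sustains itself when $2\theta^2>1$, that is, when edges are shorter than $\lambda_0$.

Properties **I1** and **I2** play no part in the induction, and step 2 of LINK imposes them only to match [10]. Returning the maximal resolved clusters instead gives a possibly larger forest. It is still correct and disjoint, with all edge lengths known to within $\epsilon$. Like [10], we make no claim about the size of the forest when $T$ violates the bounds of Theorem 4.2, and our forest need not be the one returned by TREE-MERGE.

## Appendix A. Comparison of the sequence length requirements

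This appendix is not used in the proofs above. It checks that (1) is no stronger than the hypothesis of [10], which is

$$1.5\exp\big[-(1-e^{-\epsilon})^2e^{-4M}N/8\big]<\frac{\xi}{16n^2},\qquad M=24\lambda_0+6\beta+12\epsilon.$$

Here $\beta$ is a constant such that recursive majority has correlation at least $e^{-2\beta}$ with the root on binary trees with edges at most $\lambda_0-\epsilon$. The hypothesis implies $N>2^{24}e^{24\beta}\epsilon^{-2}\log(n/\xi)$. So it implies (1) provided that $e^{-4\beta}\le16\epsilon$. This bound follows from a standard recursion (compare [3]).

Take one site on the complete binary tree of depth $h$ with all edges of length $\lambda_0-\epsilon$, and put $t=e^{4\epsilon}/2$. Let $x_h$ be the second moment of the posterior mean of the root given the leaves. It is nonincreasing in $h$, and $x_h\ge e^{-4\beta}$ by Cauchy–Schwarz.

At depth $h+1$, let $Y,Z$ be the posterior means of the root given the left and the right leaves. They have mean zero and second moment $tx_h$. The two halves have joint density $1+YZ$ with respect to the product of their laws, and the full posterior mean is $(Y+Z)/(1+YZ)$. Taking expectations under the product law,

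$$1-x_{h+1}=\mathbb E\,\frac{(1-Y^2)(1-Z^2)}{1+YZ}\ge\mathbb E\big[(1-Y^2)(1-Z^2)(1-YZ)\big]=(1-tx_h)^2.$$

Hence $e^{-4\beta}\le\lim x_h\le(2t-1)/t^2\le16\epsilon$.

## References

[1] M. Albert, Concentration inequalities for randomly permuted sums, arXiv:1805.03579.

[2] B. Bercu, B. Delyon and E. Rio, *Concentration Inequalities for Sums and Martingales*, Springer, 2015.

[3] C. Borgs, J. Chayes, E. Mossel and S. Roch, The Kesten–Stigum reconstruction bound is tight for roughly symmetric binary channels, FOCS 2006.

[4] D. G. Brown and J. Truszkowski, Fast phylogenetic tree reconstruction using locality-sensitive hashing, arXiv:1111.0379.

[5] C. Daskalakis, E. Mossel and S. Roch, Evolutionary trees and the Ising model on the Bethe lattice: a proof of Steel's conjecture, Probab. Theory Related Fields 149, 2011; arXiv:math/0509575.

[6] P. L. Erdős, M. Steel, L. Székely and T. Warnow, A few logs suffice to build (almost) all trees (I), Random Structures and Algorithms 14, 153–184, 1999.

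[7] W. Evans, C. Kenyon, Y. Peres and L. Schulman, Broadcasting on trees and the Ising model, Ann. Appl. Probab. 10, 410–433, 2000.

[8] A. Gray, A. Modell, P. Rubin-Delanchy and N. Whiteley, Hierarchical clustering with dot products recovers hidden tree structure, arXiv:2305.15022.

[9] W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58, 13–30, 1963.

[10] R. Mihaescu, C. Hill and S. Rao, Fast phylogeny reconstruction through learning of ancestral sequences, arXiv:0812.1587, 2008. All references are to this version.

[11] E. Mossel, Phase transitions in phylogeny, Trans. Amer. Math. Soc. 356, 2379–2404, 2004.

[12] E. Mossel, S. Roch and A. Sly, Robust estimation of latent tree graphical models: inferring hidden states with inexact parameters, arXiv:1109.4668.

[13] S. Roch, Phase transition in distance-based phylogeny reconstruction, arXiv:1108.5781.
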